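# A Two-User MAC with Delayed CSI Whose Capacity Is a Noncomputable Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-user multiple access channel (MAC) with conferencing encoders that receive partial channel state information (CSI) after a delay, while the decoder does not observe the state. We construct one such channel, with finite alphabets, rational probabilities and an i.i.d. state, whose sum capacity is a noncomputable real number. The capacity is determined exactly: up to a computable affine map, its base-4 digits list the halting Turing machines. More generally, the Turing degrees of sum capacities in this model are precisely the computably enumerable degrees. For this single channel, no finite-letter formula gives the capacity, no algorithm produces converse bounds that approach it, and no computable function bounds the blocklength needed to approach it. The proof first derives the sum capacity of a MAC associated with a combinatorial optimization problem. It then uses the undecidability of subgroup tests to construct such a problem with a noncomputable optimum.

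## I. Introduction

Transmitters in a time-varying network usually learn the channel state late and only in part. One would like to know how much this information is worth, and how its value combines with that of cooperation between the transmitters.

When the receiver knows the state, single-letter answers are available in several settings. Viswanathan [1] treated the point-to-point Markov channel with delayed CSI, and Basher, Shirazi and Permuter [2] treated the MAC. Como and Yüksel [3] allowed the encoders to see different functions of an i.i.d. state. Goldfeld, Permuter and Zaidel [4] combined delayed CSI with the conference of Willems [5] and found the capacity region. They named as a next step the general CSI structure of Das and Narayan [6], in which each terminal has its own partial view of the state. In that generality only multiletter expressions are known.

Without CSI at the receiver, even i.i.d. states are difficult. Lapidoth and Steinberg [7] showed that outdated CSI can enlarge the capacity region, because the encoders can describe past states to the decoder. Their inner bounds were improved in [8], but the capacity remains unknown; see [9] for a recent account.

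Behind these problems lies the question of whether every memoryless network has a computable characterization of its capacity [10]. The known negative results are of two kinds. The first kind says that no single algorithm handles an entire class of problems, such as finite-state channels [11]–[13] or the solvability of network codes [14]. This leaves open that each individual channel has a formula of its own. The second kind exhibits one capacity that is a noncomputable number. Such examples exist for Gaussian channels whose noise spectrum may be any computable function [15], and for two-dimensional constrained systems [16]. We know of no earlier example among memoryless networks with finite alphabets and rational probabilities.

This paper gives one. For every computably enumerable set $\mathcal H$, we construct a two-user MAC with an i.i.d. state whose sum capacity is

$$C_\Sigma=\beta_0+\beta_1\sum_{e\in\mathcal H}4^{-k_e}+C_{12}+C_{21}. \tag{1}$$

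Here $\beta_0$ and $\beta_1>0$ are computable, and $(k_e)$ is a computable increasing sequence. The formula holds for all positive delays and all conferencing capacities $C_{12},C_{21}$ in a prescribed bounded range. Hence the formula of [4] has no finite-letter extension to general CSI, even if the extension may be chosen separately for each channel.

The difficulty is that (1) must hold exactly, since any fixed slack in the converse would hide all but finitely many digits. We design a channel in which good codes must rearrange past states by permutations of time, and in which the rate loss is at least *linear* in the deviation from this behavior. A linear loss outweighs every sufficiently small linear reward. Small rewards can therefore encode an optimization over permutations with no error term. We then construct one such optimization problem that contains infinitely many halting problems at once.

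The one deep result that we use is the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick [17], [18], which builds on $\mathrm{MIP}^*=\mathrm{RE}$ [19]. Several other ideas are borrowed. Randomizing the output of a MAC when its inputs lose a game comes from [20]. Our rigidity argument combines maximal correlation [21] with a form of the Friedgut–Kalai–Naor theorem [22], [23]. The continuity bound for noisy entropies is due to Polyanskiy and Wu [24]. Running computations on boards of geometrically decreasing density follows [16], [25], [26].

Section II defines the model. Section III derives the sum capacity of the channel associated with a local rule, and Section IV constructs the required rule. Section V gives the main theorem and its consequences, and Section VI concludes.

## II. Channel Model and Notation

Logarithms are to base 2, $h_b$ is the binary entropy function, and boldface denotes sequences of length $n$. A bit has *bias* $\rho$ if it equals 1 with probability $(1-\rho)/2$. We write

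$$\kappa(\rho)=1-h_b\big((1-\rho)/2\big).$$

The *deficiency* of a random binary string is its length minus its entropy. It is at least the sum of the deficiencies of any disjoint substrings. A real number is *computable* if an algorithm approximates it to any requested precision. We abbreviate "computably enumerable" to c.e.

### A. MAC with Conferencing and Delayed Partial CSI

A *channel* consists of finite alphabets, rational probability mass functions (PMFs) $P_S$ and $P_{Y|X_1,X_2,S}$, and two functions $S_1,S_2$ of the state $S$. The states are i.i.d., and the channel is memoryless. The delays $d_1,d_2\ge1$ are finite.

**Definition 1 (Code Description).** The messages $M_1,M_2$ are uniform, and independent of each other and of the states. A code of length $n$ consists of:

1. An interactive conference, held before transmission and independent of the states, as in [4], [5]. The encoders send at most $nC_{12}$ and $nC_{21}$ bits, respectively. The transcript is denoted by $V$.
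2. Encoding functions $X_{1,j}=f_{1,j}(M_1,V,S_1^{j-d_1})$ and $X_{2,j}=f_{2,j}(M_2,V,S_2^{j-d_2})$.
3. A decoder that estimates $M=(M_1,M_2)$ from $\mathbf Y$.

The *sum capacity* $C_\Sigma$ is the supremum of the sum rates achievable with vanishing average error probability. We use the standard fact that $M_1$ and $M_2$ are independent given $V$ [5]. We also have

$$C_\Sigma=\sup_{\text{codes}}\frac1n I(M;\mathbf Y). \tag{2}$$

One direction is Fano's inequality. For the other, regard a fixed code as a memoryless MAC with inputs $M_1,M_2$ and apply the ordinary MAC coding theorem.

### B. Local Rules

**Definition 2 (Local Rule).** A local rule consists of:

1. A finitely generated free group with identity $\iota$, and a ball $\mathcal W$ of radius at least 1 in it.
2. A finite set of colors, some of which are *rewarded*.
3. A set of allowed *patterns*, that is, maps $c$ from $\mathcal W$ to the colors, each with a set $\mathrm{Fix}(c)\subseteq\mathcal W$.

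A *configuration* is an action of the group on a nonempty finite set $\Omega$, together with a coloring $\chi$ of $\Omega$. A point $\omega$ is *legal* if its pattern $c_\omega(w)=\chi(w\omega)$ is allowed and $w\omega=\omega$ for all $w\in\mathrm{Fix}(c_\omega)$. Let $N_{\rm rew}$ and $N_{\rm ill}$ count the points that have a rewarded color and the illegal points, respectively.

The rule is *stable with value $\alpha$* if the following two conditions hold. First, there is a constant $\Lambda$ such that every configuration satisfies

$$N_{\rm rew}\le\alpha|\Omega|+\Lambda N_{\rm ill}. \tag{3}$$

Second, there are configurations without illegal points in which $N_{\rm rew}/|\Omega|$ is arbitrarily close to $\alpha$.

## III. The Sum Capacity of the MAC Associated with a Local Rule

**Theorem 1.** *For every stable rule with value $\alpha$ and every $\bar C\ge0$, there are a channel and computable numbers $\beta_0$ and $\beta_1>0$ such that*

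$$C_\Sigma=\beta_0+\beta_1\alpha+C_{12}+C_{21}$$

*for all $d_1,d_2\ge1$ and all $C_{12},C_{21}\ge0$ with $C_{12}+C_{21}\le\bar C$.*

*Proof.* We define the channel and then prove the converse and achievability.

### A. Channel Construction

*Checks and addresses.* Number the words in $\mathcal W$ from 1 to $m$, and let $\langle w\rangle$ be the number of $w$. Introduce a *product check* for each pair $u,w\in\mathcal W$ with $uw\in\mathcal W$, and a *color check* for each $w\in\mathcal W$. Let $\tau$ be the total number of checks.

An *address* is a binary string that contains two bits $x,y$ for each product check, and one bit $x_\theta$ per color $\theta$ for each color check. Different checks own different bits. We identify the possible addresses with $1,\dots,q$, and note that $q>m$.

Given a pattern $c$ and addresses $(\hat A_w)_{w\in\mathcal W}$, each check computes two *parities* from its own bits:

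$$\begin{array}{lll}
\text{product check }(u,w):& x(\hat A_\iota)\oplus y(\hat A_u),& x(\hat A_w)\oplus y(\hat A_{uw});\\[2pt]
\text{color check }w:& x_{c(\iota)}(\hat A_\iota),& x_{c(w)}(\hat A_w).
\end{array}\tag{4}$$

Let $\Pi$ denote the string of all $2\tau$ parities.

*State and CSI.* Choose an integer $D$ with $D\kappa(1/2)>\bar C$, and put $B=4D+m+2$. For each word $w$ and address $a$, define

$$\ell_{w,a}=B^a\big(1+\mathbf 1\{a=\langle w\rangle\}\big),\qquad L_a=\sum_w\ell_{w,a},\qquad L=\sum_aL_a. \tag{5}$$

The state is $S=(F,A)$. Here $F=(F[1],\dots,F[q])$ is a uniformly random table whose entry $F[a]$ has $L_a$ bits, and $A$ is an independent uniform address. The CSI is

$$S_1=F,\qquad S_2=(A,F[A]).$$

*Inputs.* Encoder 1 submits an allowed pattern $c$, a $D$-bit string $U_1$, and data strings $Z,Z',Z''$ of lengths $L,2\tau,1$. For every $w\in\mathcal W$ it also submits a table $T_w$ whose entry $T_w[a]$ has $\ell_{w,a}$ bits.

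Encoder 2 submits a $D$-bit string $U_2$ and, for every $w\in\mathcal W$, an address $\hat A_w$ and a string $G_w$ of at most $L$ bits.

A channel use *fails* unless

$$U_1=U_2,\qquad T_w[\hat A_w]=G_w\ \ \forall w\in\mathcal W,\qquad \hat A_w=\hat A_\iota\ \ \forall w\in\mathrm{Fix}(c). \tag{6}$$

*Output.* The output has five components:

$$\begin{aligned}
Y^{(1)}&=Z\oplus F,\\
Y^{(2)}&=(T_w)_{w\in\mathcal W},\quad\text{replaced by $L$ fresh uniform bits if the use fails},\\
Y^{(3)}&=Z'\oplus\Pi\oplus N^{(3)},\\
Y^{(4)}&=Z''\oplus N^{(4)},\\
Y^{(5)}&=U_1\oplus N^{(5)}.
\end{aligned}$$

All noise bits are fresh and independent. Those of $N^{(3)}$ have bias $\rho$, and those of $N^{(5)}$ have bias $1/2$. The bit $N^{(4)}$ has bias $\sigma$ if $c(\iota)$ is rewarded, and bias 0 otherwise. The rationals $\rho,\sigma\in(0,1/2)$ are chosen at the end of the converse. We set

$$\beta_0=L+\tau\kappa(\rho^2),\qquad\beta_1=\kappa(\sigma).$$

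### B. Converse

For any code, $I(M;\mathbf Y)\le n(C_{12}+C_{21})+I(M;\mathbf Y|V)$. We fix a value of $V$ and condition on it throughout, so that $M_1$, $M_2$ and $\mathbf S$ are independent. By (2), it suffices to prove

$$I(M;\mathbf Y)\le n(\beta_0+\beta_1\alpha). \tag{7}$$

Constants in $O(\cdot)$ depend only on the rule and on $D$. In particular, they do not depend on the code, $n$, $\rho$ or $\sigma$.

Let $\epsilon_j$ be the probability of failure at time $j$, and define

$$\Delta=nL-H(\mathbf Y^{(2)})+\sum_{j=1}^n\epsilon_j\ \ge0.$$

The following lemma is proved in the Appendix.

**Lemma 2.**

*(i) $I(U_{1,j};Y_j^{(5)})\le4D\epsilon_j$ for every $j$.*

*(ii) There are deterministic permutations $p_w$ of $\{1,\dots,n\}$, $w\in\mathcal W$, such that*

$$\sum_{j,w}\mathbb P\big[\hat A_{w,j}\ne A_{p_w(j)}\big]=O(\Delta). \tag{8}$$

Let $N_{\rm rew}$ count the times $j$ at which $c_j(\iota)$ is rewarded. Then

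$$\begin{aligned}
H(\mathbf Y|M)&\overset{(a)}\ge H(\mathbf Y^{(1)}|M)+H(\mathbf Y^{(3)}|M,\mathbf F)+H(\mathbf Y^{(2)},\mathbf Y^{(4)},\mathbf Y^{(5)}|M,\mathbf S,\mathbf Y^{(3)})\\
&\overset{(b)}=nL+H(\mathbf Y^{(3)}|M,\mathbf F)+L\sum_j\epsilon_j+n-\beta_1\mathbb EN_{\rm rew}+\sum_jH(Y^{(5)}_j|U_{1,j}),
\end{aligned}$$

where:

(a) uses the chain rule and additional conditioning, noting that $\mathbf Y^{(1)}$ is a function of $(M,\mathbf F)$;

(b) uses $d_1\ge1$ for the first term, since $F_j$ is independent of $(M,F^{j-1})$, which determines $Z_j$ and the earlier symbols of $\mathbf Y^{(1)}$. In the last term all inputs are known, so only fresh noise remains.

We bound $H(\mathbf Y)$ by $nL+H(\mathbf Y^{(2)})+2\tau n+n+\sum_jH(Y_j^{(5)})$. Lemma 2(i) and $L\ge4D+1$ then give

$$I(M;\mathbf Y)\le nL-\Delta+\big[2\tau n-H(\mathbf Y^{(3)}|M,\mathbf F)\big]+\beta_1\mathbb EN_{\rm rew}. \tag{9}$$

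From here on, we use only that the $A_i$ are i.i.d., uniform and independent of $(M,\mathbf F)$. We may therefore reindex them so that $p_\iota$ is the identity. Note that $(M,\mathbf F)$ determines all patterns and data strings.

*1) Replacing the submitted addresses.* Let $\tilde{\mathbf Y}$ be obtained from $\mathbf Y^{(3)}$ by using $A_{p_w(j)}$ in place of $\hat A_{w,j}$, with the same noise. Fix a value of $(M,\mathbf F)$, and let $P$ be the conditional PMF of $\mathbf Y^{(3)}$. Because of the noise, flipping one bit changes $\log P$ by at most $\log\frac{1+\rho}{1-\rho}=O(\rho)$. Under this conditioning,

$$H(\tilde{\mathbf Y})\le\mathbb E\big[-\log P(\tilde{\mathbf Y})\big]\le H(\mathbf Y^{(3)})+O(\rho)\,\mathbb E\,d_H(\tilde{\mathbf Y},\mathbf Y^{(3)}),$$

where $d_H$ is the Hamming distance. Averaging and applying (8) yields

$$H(\mathbf Y^{(3)}|M,\mathbf F)\ge H(\tilde{\mathbf Y}|M,\mathbf F)-O(\rho\Delta). \tag{10}$$

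*2) Evaluating the checks.* A product check $(u,w)$ has a *fault* at time $j$ if $p_{uw}(j)\ne p_u(p_w(j))$. A color check $w$ has a fault at $j$ if $c_j(w)\ne c_{p_w(j)}(\iota)$. Let $b$ be the total number of faults. Given $(M,\mathbf F)$, the parts of $\tilde{\mathbf Y}$ that belong to different checks are independent, so we treat each check separately.

For a product check, form a graph whose vertices are the $2n$ bits $x(A_i),y(A_i)$ and whose edges are the $2n$ parities. It is a union of two perfect matchings, and hence of even cycles. The parities on a cycle with $2k$ edges are uniform subject to having sum zero. Their noisy versions therefore have deficiency $\kappa(\rho^{2k})\le\kappa(\rho^2)$.

The second parity at time $j$ lies on a cycle with two edges exactly when there is no fault at $j$. A product check with $b_0$ faults thus has at most $n-b_0/2$ cycles.

For a color check, each bit is read at most twice. If the check has $b_0$ faults, exactly $n-b_0$ bits are read twice, so the deficiency is $(n-b_0)\kappa(\rho^2)$.

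Summing over all checks gives

$$2\tau n-H(\tilde{\mathbf Y}|M,\mathbf F)\le\kappa(\rho^2)\big(\tau n-\tfrac12\mathbb Eb\big). \tag{11}$$

*3) Extracting a configuration.* Let $b'$ count the pairs $(w,j)$ with $w\in\mathrm{Fix}(c_j)$ and $p_w(j)\ne j$. The pattern $c_j$ is independent of $\mathbf A$. Given that $(w,j)$ is such a pair, we therefore have $A_{p_w(j)}\ne A_j$ with probability at least $1/2$. In that event, either time $j$ fails or one of $\hat A_{w,j},\hat A_{\iota,j}$ is counted in (8). Hence $\mathbb Eb'=O(\Delta)$.

Take $\Omega=\{1,\dots,n\}$, let each generator $s$ act as $p_s$, and give $j$ the color $c_j(\iota)$. The product checks $(s^{-1},s)$ show that $p_{s^{-1}}$ and $p_s^{-1}$ differ on $O(b)$ points. By induction on word length, each $w\in\mathcal W$ acts as $p_w$ outside $O(b)$ points. A point where this holds for all $w$, and which contributes to neither $b$ nor $b'$, is legal with pattern $c_j$. Thus $N_{\rm ill}=O(b+b')$, and (3) gives

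$$\mathbb EN_{\rm rew}\le\alpha n+O(\Delta+\mathbb Eb). \tag{12}$$

Substituting (10)–(12) into (9), we obtain

$$I(M;\mathbf Y)\le n(\beta_0+\beta_1\alpha)-\big(1-O(\rho)-O(\beta_1)\big)\Delta-\big(\tfrac12\kappa(\rho^2)-O(\beta_1)\big)\mathbb Eb.$$

Choose first $\rho$ and then $\sigma$ small enough that the factors multiplying $\Delta$ and $\mathbb Eb$ are positive. This proves (7).

### C. Achievability

Fix a configuration $\Omega$ without illegal points, and let $d=\max\{d_1,d_2\}$. Divide time into blocks of length $|\Omega|$, and index the channel uses by pairs $(r,\omega)$, where $r$ is the block number. Split every state entry $F[a]$ into pieces of lengths $\ell_{w,a}$, $w\in\mathcal W$.

*1) Encoding.* At time $(r,\omega)$ with $r>d$, Encoder 1 submits the pattern $c_\omega$. For each $w$, both encoders use the state of time $(r-d,w\omega)$, for which their CSI has already arrived. Encoder 1 submits the $w$-th pieces of that state's table as $T_w$. Encoder 2 submits that state's address as $\hat A_w$, and the $w$-th piece of the entry it observed as $G_w$. In the first $d$ blocks, these inputs take fixed values satisfying (6).

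The encoders also exchange messages of total rate $C_{12}+C_{21}$ in the conference, and send a common codeword for them as $\mathbf U_1=\mathbf U_2$. Since every point is legal, no channel use fails.

*2) Decoding.* The decoder obtains three contributions.

- From $\mathbf Y^{(2)}$ it learns the tables $F$ of all but the last $d$ blocks. Subtracting them from $\mathbf Y^{(1)}$ recovers data at a rate tending to $L$.
- The components $Y^{(3)},Y^{(4)}$ form an additive-noise channel whose noise is i.i.d. across blocks. For every check in (4), the second parity at $\omega$ equals the first parity at $w\omega$, and the first parities are independent and uniform. This channel therefore supports the rate $\tau\kappa(\rho^2)+\beta_1N_{\rm rew}/|\Omega|$.
- The component $Y^{(5)}$ has capacity $D\kappa(1/2)>\bar C$, so it delivers the conference messages.

Letting $N_{\rm rew}/|\Omega|$ tend to $\alpha$ completes the proof. ∎

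## IV. A Stable Rule with a Noncomputable Value

A *subgroup test* consists of generators $s_1,\dots,s_g$, a finite set $\mathcal K=\{w_1,w_2,\dots\}$ of words in the free group they generate, and a family $\mathcal P$ of subsets of $\mathcal K$. In an action of this group, a point $o$ is *accepted* if $\{w\in\mathcal K:wo=o\}\in\mathcal P$.

**Theorem 3 ([17, Section 7], [18]).** *There is an algorithm that maps each Turing machine to a subgroup test and a rational $\gamma>0$ with the following properties. If the machine halts, some action on a nonempty finite set has all its points accepted. Otherwise, every such action has at least a fraction $\gamma$ of its points rejected.*

In [17], a test draws one of finitely many challenges at random. Our formulation imposes all of them together, which preserves both properties.

**Theorem 4.** *For every c.e. set $\mathcal H\subseteq\{1,2,\dots\}$, there are a computable strictly increasing sequence of positive integers $(k_e)$ and a stable rule with value*

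$$\alpha=\sum_{e\in\mathcal H}4^{-k_e}.$$

*Proof.* Let $\mathcal T_e$ and $\gamma_e$ be given by Theorem 3 for a machine that halts exactly when $e\in\mathcal H$. Let $\lambda_e$ bound the lengths of the words in $\mathcal T_e$.

The intended configurations consist of $k\times k$ boards of density $4^{-k}$, each with four children of the next smaller size. The boards of a certain size $l_e$ serve as the points of an action tested by $\mathcal T_e$. A board of a much larger size $k_e$ earns one reward if all its descendants of size $l_e$ pass this test. The large number of descendants makes cheating unprofitable, however small $\gamma_e$ is.

### A. Construction of the Rule

*Generators and colors.* The nine generators are $\mathsf h,\mathsf v,\mathsf a,\mathsf p,\mathsf u,\mathsf c_1,\dots,\mathsf c_4$. A color records:

- two flags, *left* and *bottom*;
- a *status*, which is idle, test, relay or pay;
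- a *mark* in $\{0,1,2\}$, a *tag* in $\{1,2,3,4\}$ and a *phase* in $\{0,1,2,3\}$;
- a *tile*, described below.

A point $\omega$ is *right* if $\mathsf h\omega$ is left, and *top* if $\mathsf v\omega$ is bottom. A *corner* is a point that is both left and bottom. The rewarded points are the corners with status pay.

*The machine.* The tiles simulate one fixed nondeterministic multitape Turing machine. It runs a verifier and a timer in parallel on separate tapes. The timer is deterministic, ignores the verifier, and works in stages $e=1,2,\dots$

The *verifier* controls a cursor that starts at a point $o$ of the configuration. Each of its states prescribes a cursor move from $\{\iota,\mathsf h^{\pm1},\mathsf a^{\pm1}\}$. A state may also assert that the point under the cursor is left, that it has a given mark, or that it equals $o$.

The verifier sleeps, counting stages, until the start of a stage $e$ of its choice. It may also sleep forever. On waking, it computes $\mathcal T_e$ and interprets $s_i$ as $\mathsf h^{-i}\mathsf a\mathsf h^i$. It accepts if its assertions certify both of the following:

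- **(V1)** All points $s_i^{\pm1}o$ are left.
- **(V2)** There is $P\in\mathcal P$ such that $w_ro=o$ for $w_r\in P$, while $\mathsf h^rw_ro$ and $\mathsf h^ro$ have different marks for $w_r\notin P$.

Condition (V2) implies that $o$ is accepted. The verifier visits all the points involved on a fixed schedule, guesses and records its assertions, and inspects the record at the end. Thus the timing of its cursor moves does not depend on the guesses.

In stage $e$, the *timer* first waits longer than both $g+|\mathcal K|$ and the verifier's maximal running time for $e$. It then signals *test* for one step, at a time that we call $l_e$. After that it signals *relay*, and it ends the stage by signaling *pay* for one step, at a time that we call $k_e$. The timer counts its own steps and waits long enough that

$$4^{k_e-l_e}\ge2^e\Lambda_e,\qquad\text{where}\quad\Lambda_e=\frac{2\cdot19^{R_e}}{\gamma_e},\quad R_e=2l_e(\lambda_e+2). \tag{13}$$

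Time starts at 1. The sequence $l_1<k_1<l_2<k_2<\cdots$ is computable.

*Local conditions.* We impose the following conditions at a point $\omega$.

- **(R1)** $\mathsf{hv}\omega=\mathsf{vh}\omega$ and $\mathsf{av}\omega=\mathsf{va}\omega$. The moves $\mathsf h,\mathsf v,\mathsf a$ preserve the status. The moves $\mathsf h,\mathsf a$ preserve the bottom flag, and $\mathsf v$ preserves the left flag and the mark.

- **(R2)** Suppose that $\omega$ is left and not top. For each $i$, the point $\mathsf c_i\omega$ is left and has tag $i$. It is bottom exactly when $\omega$ is, and top exactly when $\mathsf v\omega$ is. It is not idle if $\omega$ has status relay or pay. If $\mathsf v\omega$ is not top, then $\mathsf c_i\mathsf v\omega=\mathsf v\mathsf c_i\omega$.

- **(R3)** If $\omega$ is a corner and is top, then $\mathsf u^i\omega$ has phase $i$ for $i=0,1,2,3$.

- **(R4)** If $\omega$ is not idle, the tiles around it obey the usual constraints for a space-time diagram of the machine, with tapes along $\mathsf h$ and time along $\mathsf v$. A tile shows one cell of each tape and the heads on it. It also shows the current state, scanned symbols and chosen transition, which agree along the row. The bottom row is the initial configuration, and no head crosses a left or right border. In the top row, the timer's signal equals the status. For status test, the verifier must also have accepted in the current stage.

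- **(R5)** If $\omega$ is left and not idle, then $\mathsf p\omega$ represents the cursor. If $\omega$ is bottom, then $\mathsf p\omega=\omega$. The assertion of the current state holds at $\mathsf p\omega$, with "equals $o$" read as $\mathsf p\omega=\omega$. If $\omega$ is not top and the prescribed move is $z$, then $\mathsf{pv}\omega=\mathsf vz\mathsf p\omega$.

A point $\omega$ is legal if (R1)–(R5) hold at $\omega$, $\mathsf h\omega$ and $\mathsf v\omega$. These conditions involve only the colors in a fixed ball and color-dependent equalities of words. They therefore define a local rule.

### B. Converse

Fix a configuration. The *level* of a corner $o$ is the least $k\ge1$ for which $\mathsf v^ko$ is bottom. To find the *home* of a point, apply $\mathsf v^{-1}$ until the point is bottom, and then $\mathsf h^{-1}$ until it is left. A point has at most one home.

Call a corner *sound* if all points with that home are legal. If $\nu_k$ counts the unsound corners of level $k$, then

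$$\sum_k\nu_k\le N_{\rm ill}. \tag{14}$$

Let $o$ be a sound corner of level $k$, and let $i_0\ge1$ be least with $\mathsf h^{i_0}o$ left. Consider the points $\mathsf v^t\mathsf h^io$ with $0\le t<k$ and $0\le i<i_0$. Induction on $i$, using (R1), shows that they have home $o$ and form a rectangular grid with correctly flagged sides. If $o$ is not idle, (R4) makes this grid a valid run of the machine up to time $k$. Its status is therefore test if $k=l_e$, relay if $l_e<k<k_e$, and pay if $k=k_e$. No other level is possible.

*1) Counting corners.* Let $n_k$ count the corners of level $k$, let $n'_k$ count those that are not idle, and put $n_0=|\Omega|$.

By (R2), a sound corner $o$ of level $k\ge2$ has four children $\mathsf c_io$ of level $k-1$. Distinct pairs $(o,i)$ give distinct children, because the tag determines $i$ and $\mathsf c_i$ is a permutation. Likewise, (R3) assigns disjoint sets of four points to the sound corners of level 1. Hence

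$$n_k\le\tfrac14n_{k-1}+\nu_k\quad(k\ge1),\qquad n'_k\le\tfrac14n'_{k-1}+\nu_k\quad(l_e<k\le k_e). \tag{15}$$

*2) The test levels.* We claim that

$$n'_{l_e}\le\Lambda_eN_{\rm ill}\qquad\text{for }e\notin\mathcal H. \tag{16}$$

Let $\mathcal O$ be the set of non-idle corners of level $l_e$. Call $o\in\mathcal O$ *deep* if no illegal point and no unsound corner lies within word distance $R_e$ of it. A ball of this radius contains at most $19^{R_e}$ points. By (14), at most $2\cdot19^{R_e}N_{\rm ill}$ elements of $\mathcal O$ are not deep.

Consider a sound $o\in\mathcal O$ whose ball of radius $4l_e$ is legal. Let $z_t$ be the product of the first $t$ cursor moves in its run. Conditions (R1) and (R5) give

$$\mathsf p\,\mathsf v^to=\mathsf v^tz_to.$$

Since $\mathsf v$ preserves marks and left flags, every assertion of the verifier is true of the corresponding point $z_to$. Thus (V1) and (V2) hold. Moreover, $\mathsf h$ and $\mathsf a$ commute with $\mathsf v$ in this ball and preserve the bottom flag and the status. Together with (V1), this shows that $s_i^{\pm1}o\in\mathcal O$.

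Extend the restriction of each $s_i$ to $\mathcal O\cap s_i^{-1}\mathcal O$ to a permutation of $\mathcal O$. Starting at a deep point, the preceding argument applies after every letter of every test word, since each $s_i$ has length at most $2l_e$. On that point, the extended action therefore agrees with the original one for all test words, and (V2) shows that the point is accepted. Theorem 3 gives $\gamma_e|\mathcal O|\le2\cdot19^{R_e}N_{\rm ill}$, which is (16).

*3) Summing the rewards.* Put $\eta_e=\sum_{k\le k_e}4^{k-k_e}\nu_k$. By (14), $\sum_e\eta_e\le\frac43N_{\rm ill}$. Iterating (15) and using (13) and (16), we get

$$n'_{k_e}\le\eta_e+\begin{cases}4^{-k_e}|\Omega|,&e\in\mathcal H,\\2^{-e}N_{\rm ill},&e\notin\mathcal H.\end{cases}$$

Every rewarded corner is either unsound or counted in some $n'_{k_e}$. Hence $N_{\rm rew}\le\alpha|\Omega|+4N_{\rm ill}$, which is (3).

### C. Achievability

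Fix $K\ge1$ and put $\mathcal H_K=\{e\in\mathcal H:k_e\le K\}$. For each $e\in\mathcal H_K$, choose a finite action all of whose points are accepted by $\mathcal T_e$. Let $|\Omega|$ be $4^K$ times a common multiple of the sizes of these actions.

*1) Boards.* For each $1\le k\le K$, take $4^{-k}|\Omega|$ disjoint $k\times k$ boards. Let $\mathsf h,\mathsf v$ act cyclically on each, with column 0 flagged left and row 0 flagged bottom. The boards fit into $\Omega$, since $\sum_kk^24^{-k}=20/27$. The remaining points are idle, have no flags, and are fixed by $\mathsf h,\mathsf v$.

Assign to each board of size $k\ge2$ four boards of size $k-1$, using each of the latter once. Define tags and the maps $\mathsf c_i$ as in (R2), and extend these injective partial maps to permutations. To satisfy (R3), partition $\Omega$ into $\mathsf u$-cycles of length four, each with a board of size 1 at phase 0.

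*2) Tests.* For $e\in\mathcal H_K$, give all boards of sizes $l_e,\dots,k_e$ the status signaled by the timer. All other boards are idle.

Identify the boards of size $l_e$ with the points of a disjoint union of copies of the chosen action. For $1\le i\le g$, let $\mathsf a$ send each cell in column $i$ of board $o$ to the same cell of board $s_io$. Let $\mathsf a$ be the identity elsewhere. Each nontrivial cycle of $w_r$ has a proper 3-coloring; write the color of each board as the mark of its column $r$. Then (R1) holds, and (V1) and (V2) hold at the corners of these boards.

*3) Runs.* Tile each test board of size $l_e$ with a run in which the verifier accepts in stage $e$ using true assertions. On the relay and pay boards, let the verifier sleep.

On the left columns of non-idle boards, define $\mathsf p\mathsf v^to=\mathsf v^tz_to$. The word $z_t$ is the same for all boards of a given size, and it preserves board sizes and row numbers. This partial map is therefore injective and extends to a permutation.

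Every point is now legal, and

$$\frac{N_{\rm rew}}{|\Omega|}=\sum_{e\in\mathcal H_K}4^{-k_e}.$$

Letting $K\to\infty$ completes the proof. ∎

## V. A MAC with a Noncomputable Sum Capacity

**Theorem 5.** *For every c.e. set $\mathcal H$ and every $\bar C\ge0$, there is a channel whose sum capacity is given by (1) for all $d_1,d_2\ge1$ and all $C_{12}+C_{21}\le\bar C$.*

*Consequently, for any fixed positive delays and rational conferencing capacities, the Turing degrees of sum capacities are exactly the c.e. degrees. In particular, some channel has a noncomputable sum capacity.*

*Proof.* Formula (1) follows from Theorems 1 and 4. The base-4 digits of $\alpha$ are all 0 or 1, so they can be read from sufficiently accurate approximations. Hence $C_\Sigma$ and $\mathcal H$ can each be computed from the other.

Conversely, for every channel, (2) expresses $C_\Sigma$ as the supremum of a computable sequence. The set of rationals below $C_\Sigma$ is therefore c.e. ∎

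Now fix the channel obtained when $\mathcal H$ is the halting set, and use it with unit delays and no conference.

By a *finite-letter expression* we mean the maximum, over joint PMFs on fixed finite alphabets, of the minimum of finitely many rational linear combinations of entropies. The PMFs may be subject to finitely many non-strict inequalities that are polynomial in the probabilities and entropies, with rational coefficients. This allows Markov constraints, any finite number of channel uses, and auxiliary alphabets of any finite size.

**Corollary 6.** *The following statements hold for this fixed channel.*

1. *No algorithm decides whether a given rational sum rate is achievable.*
2. *Every computable sequence of upper bounds on $C_\Sigma$ has infimum strictly larger than $C_\Sigma$.*
3. *No finite-letter expression has the value $C_\Sigma$.*
4. *If ZFC is consistent, there is $\delta>0$ such that ZFC proves $C_\Sigma\le r$ for no rational $r<C_\Sigma+\delta$.*
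5. *Let $n^*(k)$ be the least blocklength of a code with sum rate at least $C_\Sigma-2^{-k}$ and error probability at most $2^{-k}$. No computable function bounds $n^*$.*

*Proof.* If statement 1 failed, bisection would compute $C_\Sigma$. If statement 2 failed, the upper bounds together with the lower bounds in (2) would compute it.

For statement 3, the value of a finite-letter expression is below a rational $r$ exactly when no PMF satisfies both its constraints and "objective $\ge r$". By compactness, the largest violation then has a positive minimum over the simplex, and a grid search eventually certifies this. All rationals above the value can therefore be listed, and statement 2 applies.

For statement 4, a false inequality $C_\Sigma\le r$ is refuted by a finite code, by (2). If ZFC is consistent, the upper bounds that it proves are therefore true. They can be listed, so statement 2 applies.

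For statement 5, suppose that a computable bound exists. Exhaustive search up to that blocklength finds the best sum rate $r_k$ with error probability at most $2^{-k}$. The search is finite because Fano's inequality bounds the message sets. By (2) and Fano's inequality,

$$C_\Sigma-2^{-k}\le r_k\le\frac{C_\Sigma+h_b(2^{-k})}{1-2^{-k}}.$$

The upper bounds $r_k+2^{-k}$ then contradict statement 2. ∎

**Remark 1.** If the state of the same channel is revealed to the decoder, its capacity becomes single-letter. For i.i.d. states and positive delays, the region of [4] reduces to Willems' region for the output $(Y,S)$, which is achievable with no CSI at the encoders.

**Remark 2.** Without a conference, the scheme of Section III-C assigns the whole rate to Encoder 1. With unit delays, the CSI can be regarded as channel outputs observed by the encoders. Theorem 5 therefore also gives a three-node discrete memoryless network with a single message and a noncomputable capacity.

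## VI. Summary and Concluding Remarks

We determined the sum capacity of a class of two-user MACs with conferencing and delayed partial CSI, and showed that it can be any c.e. degree of noncomputable. The general CSI problem raised in [4] thus has no finite-letter solution, and the obstruction is present in one finite channel with an i.i.d. state.

The alphabets of our example are very large, and its encoders observe different but dependent parts of the state. The proof does not produce a channel with noncomputable capacity in the common-state or independent-state models of [7], or with zero delay. We also characterized the Turing degrees of capacities rather than the numbers themselves. In view of [16], it is natural to ask whether every nonnegative real that is the supremum of a computable sequence is a sum capacity.

## Appendix: Proof of Lemma 2

Norms in this appendix are $L^2$ norms. We need the following form of the Friedgut–Kalai–Naor theorem [22], [23], and include a proof.

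**Lemma 7.** *Let $(\xi_p)$ be a nonempty finite family of independent random variables, and let $f$ be a $\pm1$-valued random variable on the same space. Put*

$$f_p=\mathbb E[f|\xi_p]-\mathbb Ef,\qquad\zeta(f)=1-\sum_p\|f_p\|^2.$$

*Then $\|f-f_p\|^2\le18\,\zeta(f)$ for some $p$.*

*Proof.* Write $\zeta=\zeta(f)$, $\mu=\mathbb Ef$ and $W_p=\|f_p\|^2$. For a set $R$ of indices, put

$$x=\mathbb E[f|\xi_R]-\mu,\qquad y=\mathbb E[f|\xi_{R^c}]-\mu,\qquad z=\mu+x+y.$$

The variable $z$ is the orthogonal projection of $f$ onto the space of sums of a function of $\xi_R$ and a function of $\xi_{R^c}$. Hence $\|f-z\|^2\le\zeta$. Since $|z|\le3$ and $f^2=1$, we get $\|z^2-1\|^2\le16\zeta$.

The component of $z^2-1$ orthogonal to that space is $2xy$. Therefore

$$\Big(\sum_{p\in R}W_p\Big)\Big(\sum_{p\notin R}W_p\Big)\le\|x\|^2\|y\|^2\le4\zeta.$$

Averaging over a uniformly random $R$ gives $\sum_{p\ne p'}W_pW_{p'}\le16\zeta$. Consequently,

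$$\max_pW_p\ge\sum_pW_p^2\ge(1-\zeta)^2-16\zeta\ge1-18\zeta.$$

Finally, $\|f-f_p\|^2=1-W_p$. ∎

### A. Prediction Bounds and Proof of Part (i)

Let the independent variables be the table entries $F_i[a]$. Let $f$ be any bit submitted by Encoder 1, written as $\pm1$, and put $\mu=\mathbb Ef$ and $\hat f=\mathbb E[f|\mathbf S_2]$.

Decompose $\mathbb E[f|\mathbf F]$ into its orthogonal Hoeffding components, indexed by sets $J$ of entries. Given $\mathbf A$, the variable $\hat f$ is the sum of those components all of whose entries are revealed to Encoder 2. A set $J$ is revealed with probability $q^{-|J|}$ or 0. Since $q\ge2$, it follows that

$$\mathbb E\hat f^2\le\mu^2+\frac{1-\mu^2}2,\qquad\mathbb E\hat f^2\le\mu^2+\frac1q-\frac{\zeta(f)}{2q}. \tag{17}$$

Given $(M_2,\mathbf S_2)$, any guess of $f$ by Encoder 2 is wrong with probability at least

$$\frac{1-|\hat f|}2\ge\frac{1-\hat f^2}4. \tag{18}$$

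Let $f$ be a bit of $U_{1,j}$. By (6) and (18), $\mathbb E\hat f^2\ge1-4\epsilon_j$, so (17) gives $1-\mu^2\le8\epsilon_j$. The less likely value of $f$ thus has probability at most $4\epsilon_j$.

The two conditional output laws for this bit have relative entropy $\frac12\log3<1$. Using the output law of the more likely value as a reference, we bound the mutual information of the bit by $4\epsilon_j$. Summing over the $D$ bits proves part (i).

### B. Proof of Part (ii)

Put $\delta_j=\epsilon_j+L-H(Y_j^{(2)})$, so that $\sum_j\delta_j\le\Delta$. Call a pair $(j,w)$ a *slot*. A slot is *good* if $\delta_j\le\delta_0$, where $\delta_0>0$ is a sufficiently small constant depending only on the rule and on $D$. All but $O(\Delta)$ slots are good.

*1) Each good slot uses a single state symbol.* Fix a good slot and write $\hat A=\hat A_{w,j}$. Choose one bit $f_a$ from each entry $T_{w,j}[a]$. By Pinsker's inequality, and because $Y^{(2)}_j$ displays these bits unless time $j$ fails, $(\mathbb Ef_a)^2=O(\delta_j)$.

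The string $G_{w,j}$ provides a guess of $f_{\hat A}$, so (18) gives

$$\mathbb E\big[1-\hat f_{\hat A}^2\big]\le4\epsilon_j. \tag{19}$$

In particular, $\sum_a\mathbb E\hat f_a^2\ge1-4\epsilon_j$. Summing the second bound in (17) over the $q$ addresses yields $\zeta(f_a)=O(\delta_j)$ for every $a$. By Lemma 7, $f_a$ is within squared distance $O(\delta_j)$ of a mean-zero function of a single entry $F_{i_a}[b_a]$.

Let $\mathcal E_a=\{A_{i_a}=b_a\}$ be the event that this entry is revealed. Outside $\mathcal E_a$, the approximating function has conditional mean zero given $\mathbf S_2$. Therefore $\mathbb E[\hat f_a^2\mathbf 1_{\mathcal E_a^c}]=O(\delta_j)$, and (19) implies

$$\sum_a\mathbb P\big[\hat A=a,\ \mathcal E_a^c\big]=O(\delta_j). \tag{20}$$

The $q$ events $\mathcal E_a$ each have probability $1/q$, and by (20) their union has probability $1-O(\delta_j)$. Any two of them are either disjoint or overlap with probability at least $q^{-2}$. For small $\delta_0$, they are therefore pairwise disjoint. This means that all $i_a$ equal one index $i$, and that $a\mapsto b_a$ is a permutation.

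If we choose a different bit in one entry, the other $q-1$ choices force the same pair $(i,b_a)$. Taking signs of the approximating functions, we conclude that the whole entry $T_{w,j}[a]$ equals a function of $F_i[b_a]$, except with probability $O(\delta_j)$.

Suppose that $b_a<a$ for some $a$. By (5),

$$L_{b_a}\le(m+1)B^{a-1}<\ell_{w,a}.$$

For small $\delta_0$, Fano's inequality then shows that the corresponding part of $Y^{(2)}_j$ has deficiency at least $1/2$. This contradicts $\delta_j\le\delta_0$. Hence $b_a=a$ for all $a$, and (20) becomes

$$\mathbb P[\hat A_{w,j}\ne A_i]=O(\delta_j). \tag{21}$$

We say that the slot *points* to $i$.

*2) The pointers are close to permutations.* Consider a set of at most $m+1$ good slots that point to the same $i$. Call it *overloaded* if, for some $a$, its $a$-th entries have total length greater than $L_a$. The corresponding output bits equal a function of $F_i[a]$ except with probability $O(\delta_0)$, so their deficiency is at least $1/2$ for small $\delta_0$. There are consequently at most $2\Delta$ pairwise disjoint overloaded sets.

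Delete a maximal disjoint family of overloaded sets, together with all slots that are not good. This removes $O(\Delta)$ of the $mn$ slots.

Any $m+1$ slots pointing to the same $i$ would be overloaded at an address $a>m$. Thus at most $m$ remaining slots point to each $i$. By counting, exactly $m$ do so for all but $O(\Delta)$ values of $i$. These $m$ slots have distinct words $w$, since a repeated $w$ would overload the address $\langle w\rangle$.

For each $w$, the pointers to these values of $i$ therefore define an injection on all but $O(\Delta)$ times $j$. Extend it to a permutation $p_w$. Summing (21) and adding the $O(\Delta)$ exceptional slots proves (8). ∎
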